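\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title[Local smoothing below the decoupling exponent]
{Local smoothing below the decoupling exponent for averages over a surface of codimension 2 in $\mathbb R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local smoothing, averaging operator, submanifold}
\subjclass[2020]{42B25, 42B20}

\begin{document}

\begin{abstract}
We prove $L^p$--$L^q$ local smoothing estimates, sharp in the regularity exponent, for averages over dilates of the surface $(v_1,v_2,v_1^2-v_2^2,2v_1v_2)$ in $\R^4$. On the diagonal they hold for $p\ge 7/2$, and on the critical line $1/p+2/q=1$ for $q\ge 13/4$. The previous ranges, due to Ham and Ko, were $p\ge4$ and $q\ge 10/3$. The conjectured endpoint $p=q=3$ remains open.
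\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\Gamma(v)=(v_1,\,v_2,\,v_1^2-v_2^2,\,2v_1v_2),\qquad v\in\R^2,
\]
be the complex parabola, regarded as a surface of codimension $2$ in $\R^4$. Fix smooth functions $\varphi$ and $\chi_I$ supported in $[-1,1]^2$ and $I=[1/2,4]$, and set
\[
\mathcal Af(x,t)=\chi_I(t)\int f(x-t\Gamma(v))\varphi(v)\,dv .
\]
We ask for which $p$ and $q$ one has
\begin{equation}\label{LS}
\|\mathcal Af\|_{L^q(\R^5)}\le C\|f\|_{L^p_\gamma(\R^4)}\qquad\text{for all }\gamma>\tfrac2p-\tfrac5q .
\end{equation}

\subsection*{Local smoothing estimates}
For hypersurfaces, estimates of this kind go back to Sogge's conjecture for the wave equation \cite{So}. When the underlying cone has two curved directions, as for the wave equation in $\R^{3+1}$, decoupling \cite{Wo,BD} gives the sharp estimate for $p\ge4$, and the conjectured range is $p\ge3$. Guth--Wang--Zhang \cite{GWZ} settled the conjecture in $\R^{2+1}$, and Gan--He--Li--Wu \cite{GHLW} reached $p\ge10/3$ in $\R^{3+1}$. In October 2026 OpenAI announced a proof in all dimensions; see \cite{Wa} for an exposition. For averages over curves we refer to \cite{GMO}.

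These improvements on decoupling use that the principal curvatures have one sign. For instance, the method described in \cite{Wa} also yields a reverse square function estimate \cite{Te} whose analogue for the hyperbolic paraboloid is false. For general Fourier integral operators in $\R^{3+1}$ with curvatures of both signs, the range $p\ge4$ is best possible \cite{BHS}. The cone attached to $\mathcal A$ has two curved directions of opposite signs and two flat directions.

The operator $\mathcal A$ was studied by Ham and Ko \cite{HK}. They proved \eqref{LS} for
\[
\tfrac1q\le\min\big\{\tfrac1p,\ \tfrac12(1-\tfrac1p),\ \tfrac1{3p}+\tfrac16\big\},
\]
which on the diagonal is the decoupling range $p\ge 4$. To our knowledge this was the best result available. We enlarge the range as follows.

\begin{thm}\label{main}
The estimate \eqref{LS} holds whenever $1\le p,q\le\infty$ and
\[
\tfrac1q\le\min\big\{\tfrac1p,\ \tfrac12(1-\tfrac1p),\ \tfrac29(1+\tfrac1p)\big\}.
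\]
In particular, $\mathcal A:L^p_\gamma(\R^4)\to L^p(\R^5)$ for all $p\ge 7/2$ and $\gamma>-3/p$.
\end{thm}

In the $(1/p,1/q)$-plane this is the closed quadrilateral with vertices
\[
(0,0),\qquad(\tfrac27,\tfrac27),\qquad(\tfrac5{13},\tfrac4{13}),\qquad(1,0).
\]
The middle vertices in \cite{HK} are $(\frac14,\frac14)$ and $(\frac25,\frac3{10})$. The exponent $\frac2p-\frac5q$ cannot be lowered. One expects \eqref{LS} at $p=q=3$, which would give the optimal range. We do not prove this; see Section~\ref{sec:nec}.

\subsection*{The method}
We begin with the decomposition of Bourgain--Guth \cite{BG}. Its trilinear term is carried through the first scales by ball inflation, as in Bourgain--Demeter \cite{BD2}, but with $\ell^{7/4}$ sums in place of $\ell^2$ sums. At larger scales we use a high-low argument in the spirit of \cite{GWZ,GMW}, applied to the frequencies tangent to the wave packets.

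Ball inflation requires the flat variables to be inactive. In \cite{GWZ} the flat variable is made inactive by truncating the cone, and Lorentz rescaling preserves the truncation. In our problem, strips in null directions force anisotropic rescalings of the type used by Lee \cite{Le} and Vargas \cite{Va}, and these destroy any truncation. The main new device is to replace truncation by an $L^{7/3}$ average in the flat variables. After an anisotropic rescaling by $E$, this average can be restored at the cost $E^{1/2}$, which is exactly what the rescaling gains when $p=7/2$. The passage from the diagonal to the critical line follows \cite{HK}.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} sets up the induction. The trilinear term is estimated in Section~\ref{sec:tri}, and the reduction to it is carried out in Section~\ref{sec:dec}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:nec} concerns the remaining range.

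\section{Proof of Theorem \ref{main}: Preliminaries}\label{sec:pre}

The induction involves a family of propagators. Let $\Sym$ be the space of real symmetric $2\times2$ matrices with $\langle W,W'\rangle=\tr(WW')$, and let $L\subset\Sym$ be any two-dimensional subspace. Define $Q(v,v')\in L$ by
\[
\langle Q(v,v'),W\rangle=Wv\cdot v'\quad(W\in L),\qquad Q(v)=Q(v,v).
\]
Then $|Q(v,v')|\le|v||v'|$. We write $z=(t,x,y)\in\R\times\R^2\times L$ and denote the dual variable by $\Xi=(\sigma,\zeta,W)$. For $\det W\ne0$ put
\[
v=v(\zeta,W)=-\tfrac12W^{-1}\zeta,\qquad \Psi(\zeta,W)=Wv\cdot v,\qquad U(t)=e^{it\Psi(D)} .
\]
The operator $\mathcal A$ corresponds to the space $L_\circ$ of traceless matrices.

The \emph{spectrum} of a function is the support of its Fourier transform. Let
\[
\cD=\{W\in\Sym:\ |W|\le4,\ 1\le-\det W\le2\}.
\]
A Schwartz function $f(x,y)$ is \emph{admissible} if its spectrum lies in $\{W\in\cD,\ |v|\le1\}$.

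\begin{thm}\label{diag}
For $\epsilon>0$, $R\ge1$, every $L$ and every admissible $f$,
\[
\|U(t)f\|_{L^{7/2}([-R,R]\times\R^4)}\le C_\epsilon R^{3/7+\epsilon}\|f\|_{7/2}.
\]
\end{thm}

Until Theorem~\ref{diag} is proved we fix
\[
p=\tfrac72,\qquad b=\tfrac73,\qquad\text{so that}\quad p/b=\tfrac32,\quad b'/b=\tfrac34 .
\]
We use parameters $0<\delta\le1/100$ and $E,K,M,R$. Here $E\ge16$ and $R$ are powers of $4$, $K\ge1000E$ is a power of $2$, and $M=K^{2^n}$ with $n\ge1$. Implicit constants may depend on $\delta$, but not on $L,E,K,M,R$. Constants $C_E$ depend only on $\delta,E$, constants $C_K$ only on $\delta,E,K$, and constants $C_M$ only on $\delta,E,K,M$. In any dimension, $\chi$ is a smooth function equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$.

\subsubsection*{Normalization}
For $v_0\in\R^2$ put
\[
x^{v_0}=x-tv_0,\qquad y^{v_0}=y-2Q(v_0,x)+tQ(v_0),
\]
and attach to $\Xi$ the polynomial $P_\Xi(v')=\sigma+\zeta\cdot v'+Wv'\cdot v'$. Direct computation gives
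\begin{gather}
z\cdot\Xi=tP_\Xi(v_0)+x^{v_0}\cdot\nabla P_\Xi(v_0)+\langle y^{v_0},W\rangle,\label{dual}\\
P_\Xi(v')=\sigma-\Psi(\zeta,W)+W(v'-v)\cdot(v'-v),\qquad v=v(\zeta,W),\label{square}\\
x^{v_0+h}=x^{v_0}-th,\qquad y^{v_0+h}=y^{v_0}-2Q(h,x^{v_0})+tQ(h).\label{frames}
\end{gather}
Let $A$ be an invertible matrix, $\kappa=|\det A|^{-1}$, and $\Lambda W=\kappa A^\intercal WA$. We view $\Lambda$ as a map from $L$ onto $L'=\Lambda L$; it preserves determinants. By \eqref{dual} and \eqref{square}, the substitution
\begin{equation}\label{scale}
v=v_0+Av',\quad W'=\Lambda W,\quad t=\kappa t',\quad x^{v_0}=\kappa Ax',\quad y^{v_0}=\Lambda^*y'
\end{equation}
turns the phase of $U(t)$ into the phase of the propagator for $L'$.

\subsubsection*{Caps}
For dyadic $\ell\ge1$, let $\Theta(\ell)$ be the set of dyadic squares $\theta$ of side $1/\ell$ whose doubles meet the unit disc. Let $v_\theta$ be the center of $\theta$. A \emph{cap multiplier} for $\theta$ is a function $m_\theta=\mu(\ell(v-v_\theta),W)$, with $\mu$ in a fixed bounded subset of $C_c^\infty(\R^2\times\{\det W\neq0\})$. Its kernel is
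\[
O_j\big(\ell^{-2}(1+|x|/\ell+|y-2Q(v_\theta,x)|)^{-j}\big)\quad\text{for every }j,
\]
and the supports of the $m_\theta$ have bounded overlap. Interpolating between $L^2$ and $L^\infty$, as in \cite{TVV}, we get for $2\le r<\infty$
\begin{equation}\label{orth}
\sum_\theta\|m_\theta(D)F\|_r^r\lesssim\|F\|_r^r,\qquad
\Big\|\sum_\theta m_\theta(D)F_\theta\Big\|_r^{r'}\lesssim\sum_\theta\|F_\theta\|_r^{r'} .
\end{equation}
This holds on $\R^4$, and also on $\R^5$ with $D$ acting in $(x,y)$.

Fix a partition of unity $\psi_\theta(v)=\psi(\ell(v-v_\theta))$ with $\psi_\theta$ supported in $2\theta$. Fix also a Schwartz function $\chi_0$ with spectrum in $[-1,1]$ and $|\chi_0|\ge1$ on $[-1,1]$. For admissible $f$ set
\[
u=\chi_0(t/R)U(t)f,\qquad f_\theta=\psi_\theta(v(D))f,\qquad u_\theta=\psi_\theta(v(D))u .
\]
If $\ell^2\le R$, then by \eqref{square} the spectrum of $u_\theta$ lies in
\begin{equation}\label{spec}
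|P_\Xi(v_\theta)|\lesssim\ell^{-2},\qquad|\nabla P_\Xi(v_\theta)|\lesssim\ell^{-1},\qquad|W|\le4 .
\end{equation}
Call $\phi\ge0$ a \emph{$\theta$-kernel} if $\phi\lesssim_j\ell^{-4}(1+|t|/\ell^2+|x^{v_\theta}|/\ell+|y^{v_\theta}|)^{-j}$ for every $j$. By \eqref{dual}, \eqref{spec} and H\"older's inequality, there is a $\theta$-kernel $\phi$ such that
\begin{equation}\label{repro}
|u_\theta|^b+|m_\theta(D)u_\theta|^b\lesssim|u_\theta|^b*\phi .
\end{equation}

\subsubsection*{The induction quantity}
Let $\one_r$ be normalized Lebesgue measure on the disc $\{t=0,\ x=0,\ |y|\le r\}$. Define
\[
\|F\|_\cX=\big\|(|F|^b*\one_M)^{1/b}\big\|_{L^p(\R^5)} .
\]
If the disc of radius $M$ is replaced by a centered ellipse $Y\subset L$, we write $\|F\|_{\cX(Y)}$. Let $\sQ(R)$ be the least constant such that
\[
\|u\|_\cX^p\le\sQ(R)\,R\,\|f\|_p^p
\]
for all $L$ and all admissible $f$. Since $\|F\|_\cX\le\|F\|_p$, trivial kernel bounds give $\sQ(R)\lesssim R^C$. We shall prove that $\sQ(R)\le C_\epsilon R^{1/2+\epsilon}$ for a suitable $M=M(\epsilon)$.

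Besides caps we need null strips. Let $d$ run through a maximal $(100E)^{-1}$-separated set of unit vectors, and let $c\in(100E)^{-1}\Z\cap[-2,2]$. For $S=(d,c)$ put
\[
n_d=\chi(E\,Wd\cdot d),\qquad m_S=n_d\,\chi\big(E(v\cdot d^\perp-c)\big),\qquad u_S=m_S(D)u .
\]

\begin{lem}\label{rescale}
If $\ell^2\le R$ and $E\le R$, then
\begin{align}
\sum_{\theta\in\Theta(\ell)}\|u_\theta\|_\cX^p&\lesssim\sQ(R/\ell^2)\,R\|f\|_p^p,\label{round}\\
\sum_S\|u_S\|_\cX^p&\lesssim E^{1/2}\sQ(R/E)\,R\|f\|_p^p.\label{null}
\end{align}
\end{lem}

\begin{proof}
Suppose that \eqref{scale} maps the spectrum of an admissible $h$ into $\{W'\in\cD,\ |v'|\le2\}$. Split the rescaled function by cap multipliers into $O(1)$ pieces with $v'$ in unit discs, and move each disc to the origin by \eqref{scale} with $A$ the identity. The spatial Jacobians on the two sides cancel, and we obtain
\begin{equation}\label{general}
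\|\chi_0(t/R)U(t)h\|_{\cX(Y_1)}^p\lesssim\sQ(R/\kappa)\,R\|h\|_p^p,\qquad Y_1=\Lambda^*\{|y'|\le M\}.
\end{equation}
For $h=f_\theta$ take $v_0=v_\theta$ and $A=\ell^{-1}\mathrm{Id}$. Then $\Lambda$ is the identity, and \eqref{round} follows from \eqref{orth}.

For $h=m_S(D)f$ take $v_0=cd^\perp$, and let $A$ have columns $d$ and $d^\perp/E$. Then $\kappa=E$. If $W_{ij}$ are the entries of $W$ in the basis $d,d^\perp$, then $\Lambda W$ has entries $EW_{11}$, $W_{12}$, $W_{22}/E$. On the spectrum of $h$ we have $|EW_{11}|\le1$ and $W_{12}^2\le2+4/E$. Hence $\Lambda W\in\cD$ and $|v'|\le2$, and \eqref{general} applies.

The map $\Lambda$ has norm at most $E$. It does not expand the matrices with $W_{11}=0$, and $L$ contains a nonzero such matrix. So the semiaxes of $Y_1$ are at most $EM$ and $M$. Let $Y_2$ be the ellipse with the same axes as $Y_1$ and with semiaxes $EM$ and $M$. It contains both $Y_1$ and the disc of radius $M$. For any ellipse $Y$,
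\[
\|F\|_{\cX(Y)}^p\sim\iint\sum_T|T|^{-1/2}\Big(\int_T|F|^b\,dy\Big)^{3/2}dt\,dx,
\]
where the rectangles $T$ tile $L$ and are comparable to translates of $Y$. The inclusion $\ell^1\subset\ell^{3/2}$ and H\"older's inequality therefore give
\[
\|F\|_\cX^p\lesssim E^{1/2}\|F\|_{\cX(Y_2)}^p\lesssim E^{1/2}\|F\|_{\cX(Y_1)}^p .
\]

It remains to show $\sum_S\|m_S(D)f\|_p^p\lesssim\|f\|_p^p$. Take $\beta\in C_c^\infty(\Sym)$ equal to $1$ on $\cD$ and supported where $-\det W\ge1/2$. We may replace $m_S$ by
\[
m_S\,\chi(v\cdot d/2)\,\beta(\Lambda W)\cdot\beta(W).
\]
The product of the first three factors lies in a bounded subset of $C_c^\infty$ in the rescaled variables. So the kernels are bounded in $L^1$. On the support of $\beta$, the zeros of $d\mapsto Wd\cdot d$ on the unit circle are simple, with slope $\gtrsim1$. Thus $n_d(W)\ne0$ for only $O(1)$ of the directions $d$, and the multipliers have bounded overlap. Interpolation between $L^2$ and $L^\infty$ finishes the proof.
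\end{proof}

\section{A trilinear estimate}\label{sec:tri}

Let $N=100/\delta$ and $M_\ell=M\ell^\delta$. For $\theta\in\Theta(\ell)$ define
\[
\|z\|_\theta=\frac{|t|}{\ell^2}+\frac{|x^{v_\theta}|}{\ell}+\frac{|y^{v_\theta}|}{M_\ell},\qquad
\omega_\theta=\ell^{-4}M_\ell^{-2}(1+\|z\|_\theta)^{-N},
\]
and
\[
\rho_\theta=|u_\theta|^b*\omega_\theta,\qquad g_\theta=\rho_\theta^{3/4},\qquad G_\ell=\sum_{\theta\in\Theta(\ell)}g_\theta .
\]
The slow growth of $M_\ell$ serves only to control the tails of the weights. We call $(\tau_1,\tau_2,\tau_3)\in\Theta(K)^3$ \emph{transversal} if
\[
|\det(v^2-v^1,v^3-v^1)|\ge K^{-2}\quad\text{whenever }|v^j-v_{\tau_j}|\le6/K,\quad j=1,2,3 .
\]

\begin{prop}\label{broad}
Let $K$ be large depending on $\delta$, and let $R\ge M^2$. For every transversal triple, $\int\prod_{j=1}^3g_{\tau_j}^{2/3}$ is at most
\[
\Big[C_K^{n+1}M^{4\delta}\Big(\sum_{M\le\ell\le R^{1/2}}\ell^{\frac12+3\delta}\sQ(R/\ell^2)^{\frac12}\Big)^2+C_MR^{\frac12+20\delta}\Big]R\|f\|_p^p ,
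\]
where the sum is over dyadic $\ell$.
\end{prop}

We first collect some properties of the weights. Clearly
\begin{equation}\label{const}
\omega_\theta(z+z')\le(1+\|z'\|_\theta)^N\omega_\theta(z),
\end{equation}
and the same inequality holds for $\rho_\theta$. It follows that $\omega_\theta*\omega_\theta\lesssim\omega_\theta$, and that $\omega_\theta*\mu\lesssim\omega_\theta$ for every positive measure with $\int(1+\|z\|_\theta)^Nd\mu\lesssim1$. For $1\le r\le M_\ell$ and every $\theta$-kernel $\phi$ we also have
\begin{equation}\label{kernel}
\omega_\theta\lesssim\omega_\theta*\one_r,\qquad\phi*\one_r\lesssim(M_\ell/r)^2\omega_\theta .
\end{equation}
By the first of these inequalities and Young's inequality,
\begin{equation}\label{tube}
\|g_\theta\|_2^2=\|\rho_\theta\|_{3/2}^{3/2}\lesssim\|u_\theta\|_\cX^p .
\end{equation}

Let $\ell'=k\ell\ge\ell$. For $\theta\in\Theta(\ell)$ and $\theta'\in\Theta(\ell')$, write $\theta'\sim\theta$ if $2\theta'$ meets $2\theta$. In that case $|v_{\theta'}-v_\theta|\le3/\ell$, and each $\theta'$ is related to $O(1)$ squares $\theta$. By \eqref{frames}, $\|z\|_{\theta'}\lesssim k^{-\delta}\|z\|_\theta$. Hence $\omega_\theta\lesssim k^{4+2\delta-\delta N}\omega_{\theta'}\le\omega_{\theta'}$ on $\{\|z\|_{\theta'}\ge1\}$. Treating this set and its complement separately, we get
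\begin{equation}\label{nest}
\omega_\theta*\omega_{\theta'}\lesssim\omega_{\theta'} .
\end{equation}

Given $\ell'$, let $\nu_\theta$ be the image of the measure $\ell'^{-2}(1+|e|/\ell')^{-N-3}de$ on $\R^2$ under the map
\begin{equation}\label{tangent}
e\mapsto(0,\,e,\,2Q(v_\theta,e)).
\end{equation}
The next lemma says that averaging along this plane lets us pass to smaller caps.

\begin{lem}\label{HY}
If $\ell'=k\ell\le R^{1/2}$ and $1\le k\le M$, then
\[
(\rho_\theta*\nu_\theta)^{3/4}\lesssim k^{2\delta}\sum_{\theta'\sim\theta}g_{\theta'} .
\]
\end{lem}

\begin{proof}
Let $\mathbf B=\{|t|\le\ell^2,\ |x^{v_\theta}|\le\ell',\ |y^{v_\theta}|\le M_\ell\}$. Choose a Schwartz function $\eta$ adapted to $\mathbf B$, with $|\eta|\ge1$ on $\mathbf B$ and with spectrum in
\[
\{|\nabla P_\Xi(v_\theta)|\le c/\ell',\ |W|\le c/M_\ell\},
\]
where $c$ is a small absolute constant. Put $\pi=|\eta|^b/|\mathbf B|$.

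Write $u_\theta=\sum_{\theta'\sim\theta}u_{\theta\theta'}$, where $u_{\theta\theta'}=\psi_\theta(v(D))u_{\theta'}$. We have $v-v_\theta=-\frac12W^{-1}\nabla P_\Xi(v_\theta)$, and this is $O(1/\ell)$ on the spectrum of $u_{\theta\theta'}$. So multiplication by $\eta(z-\cdot)$ moves $W$ by $O(c/M)$, and it moves $v$ by $O(c/\ell'+c/(M\ell))=O(c/\ell')$. Hence $\eta(z-\cdot)u_{\theta\theta'}$ is reproduced by a cap multiplier for $\theta'$. The second inequality in \eqref{orth}, with $r=b$, gives
\[
(|u_\theta|^b*\pi)^{3/4}\lesssim\sum_{\theta'\sim\theta}(|u_{\theta\theta'}|^b*\pi)^{3/4}.
\]

The weight $\mu=\omega_\theta*\nu_\theta$ changes by a bounded factor under translations by $\mathbf B$, so $\mu\lesssim\pi*\mu$. Minkowski's inequality in $L^{4/3}(\mu)$ and \eqref{repro} now give
\[
(\rho_\theta*\nu_\theta)^{3/4}\lesssim\sum_{\theta'\sim\theta}\big(|u_{\theta'}|^b*\phi_{\theta'}*\omega_\theta*\nu_\theta*\pi\big)^{3/4},
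\]
where $\phi_{\theta'}$ is a $\theta'$-kernel. By \eqref{kernel} with $r=M_\ell$ and by \eqref{nest},
\[
\phi_{\theta'}*\omega_\theta\lesssim\phi_{\theta'}*\one_{M_\ell}*\omega_\theta\lesssim k^{2\delta}\omega_{\theta'} .
\]
Finally, \eqref{frames} and $k\le M$ show that $\|z\|_{\theta'}\lesssim1$ on $\mathbf B$. Hence $\nu_\theta$ and $\pi$ have bounded $N$-th moments with respect to $\|\cdot\|_{\theta'}$, and $\omega_{\theta'}*\nu_\theta*\pi\lesssim\omega_{\theta'}$.
\end{proof}

\subsubsection*{Scales below $M$}
We use the multilinear Kakeya inequality of Bennett--Carbery--Tao \cite{BCT}, in the endpoint form due to Guth \cite{Gu}. Let $\mathbb T_1,\mathbb T_2,\mathbb T_3$ be finite families of $\ell$-neighborhoods of lines in $\R^3$. Suppose that $|\det(e_1,e_2,e_3)|\gtrsim K^{-2}$ whenever $e_j$ is the unit direction of a tube in $\mathbb T_j$. Then, for $c_T\ge0$,
\begin{equation}\label{kakeya}
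\int_{\R^3}\prod_{j=1}^3\Big(\sum_{T\in\mathbb T_j}c_T1_T\Big)^{1/2}\le C_K\,\ell^3\prod_{j=1}^3\Big(\sum_{T\in\mathbb T_j}c_T\Big)^{1/2}.
\end{equation}

\begin{lem}\label{inflate}
Let $\ell^2\le M\le R^{1/2}$, and let $(\tau_1,\tau_2,\tau_3)$ be transversal. Let $\cT_j\subset\Theta(\ell)$ consist of squares centered within $6/K$ of $v_{\tau_j}$. Let $\cT_j'$ be the set of $\theta'\in\Theta(\ell^2)$ with $\theta'\sim\theta$ for some $\theta\in\cT_j$. Then
\[
\int\prod_{j=1}^3\Big(\sum_{\theta\in\cT_j}g_\theta\Big)^{2/3}\le C_K\ell^{4\delta}\int\prod_{j=1}^3\Big(\sum_{\theta'\in\cT_j'}g_{\theta'}\Big)^{2/3}.
\]
\end{lem}

\begin{proof}
Take $\ell'=\ell^2$. Fix $y$ and a cube $B$ of side $\ell^2$ in the $(t,x)$ variables, and put
\[
a_\theta=\inf_{B\times\{y\}}(\rho_\theta*\nu_\theta)^{3/4}.
\]
We discard the squares with $a_\theta=0$, for which $u_\theta=0$.

Since $\ell^2\le M$, translations of size $O(\ell^2)$ in $y$ change $\rho_\theta$ by a bounded factor. By \eqref{const}, $\rho_\theta(\cdot,y)$ is therefore comparable to a constant on each tube of radius $\ell$, length $O(\ell^2)$ and direction $(1,v_\theta)$. Cover $B$ by a boundedly overlapping family of such tubes, and let $c_T$ be the supremum of $\rho_\theta(\cdot,y)$ on $T\cap B$. For $z\in B\times\{y\}$, these tubes meet the time slice of $z$ in discs of area $\sim\ell^2$ within $O(\ell^2)$ of $z$. So $\sum_Tc_T\lesssim\ell^2\rho_\theta*\nu_\theta(z)$, and hence $\sum_Tc_T\lesssim\ell^2a_\theta^{4/3}$.

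By H\"older's inequality,
\[
\Big(\sum_{\theta\in\cT_j}g_\theta\Big)^{2/3}\le\Big(\sum_{\theta\in\cT_j}a_\theta^{-1/3}\rho_\theta\Big)^{1/2}\Big(\sum_{\theta\in\cT_j}a_\theta\Big)^{1/6}.
\]
Applying \eqref{kakeya} to the first factors, we obtain
\[
\int_B\prod_j\Big(\sum_{\theta\in\cT_j}g_\theta\Big)^{2/3}dt\,dx\le C_K|B|\prod_j\Big(\sum_{\theta\in\cT_j}a_\theta\Big)^{2/3}.
\]
Lemma~\ref{HY} gives $\sum_{\cT_j}a_\theta\lesssim\ell^{2\delta}\sum_{\cT_j'}g_{\theta'}$ at every point of $B\times\{y\}$. Now sum over $B$ and integrate in $y$.
\end{proof}

\subsubsection*{Scales above $M$}
Here transversality is no longer needed. We use instead a counting fact. If $P$ is a real polynomial of degree at most $2$, $\mu>0$ and $a\ge1$, then
\begin{equation}\label{count}
\#\big\{\theta\in\Theta(\ell):\ |P(v_\theta)|\le a\mu/\ell,\ |\nabla P(v_\theta)|\ge\mu\big\}\lesssim a\ell .
\end{equation}
Indeed, on a line parallel to the $i$-th axis, the set where $|\partial_iP|\ge\mu/2$ and $|P|\le a\mu/\ell$ consists of at most two intervals of length at most $4a/\ell$. The centers $v_\theta$ lie on $O(\ell)$ such lines.

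Let $\widetilde g_\theta$ be the convolution of $g_\theta$ with a nonnegative Schwartz function of integral $1$, adapted to $\{\|z\|_\theta\le1\}$, whose spectrum lies in
\begin{equation}\label{gspec}
|P_\Xi(v_\theta)|\le\ell^{-2},\qquad|\nabla P_\Xi(v_\theta)|\le\ell^{-1},\qquad|W|\le1 .
\end{equation}
By \eqref{const}, $\widetilde g_\theta\sim g_\theta$.

\begin{lem}\label{highlow}
If $\ell'=k\ell\le R^{1/2}$ and $1\le k\le K$, then
\[
\|G_\ell\|_2\lesssim\Big(K\ell\sum_{\theta\in\Theta(\ell)}\|u_\theta\|_\cX^p\Big)^{1/2}+k^{2\delta}\|G_{\ell'}\|_2 .
\]
\end{lem}

\begin{proof}
Split $\widetilde g_\theta=g_\theta^{\rm lo}+g_\theta^{\rm hi}$, where $g_\theta^{\rm lo}$ is obtained from $\widetilde g_\theta$ by the multiplier $\chi(\ell'\nabla P_\Xi(v_\theta))$. By \eqref{dual}, this multiplier is convolution with a measure on the plane \eqref{tangent}, whose absolute value is $\lesssim\nu_\theta$. Jensen's inequality and Lemma~\ref{HY} give
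\[
\sum_\theta|g_\theta^{\rm lo}|\lesssim\sum_\theta(\rho_\theta*\nu_\theta)^{3/4}\lesssim k^{2\delta}G_{\ell'} .
\]
On the spectrum of $g_\theta^{\rm hi}$ we have $|P_\Xi(v_\theta)|\le\ell^{-2}$ and $|\nabla P_\Xi(v_\theta)|\ge1/(2k\ell)$. By \eqref{count}, each $\Xi$ lies in $O(K\ell)$ of these spectra. Plancherel's theorem and \eqref{tube} finish the proof.
\end{proof}

At the last scale we estimate directly in terms of $f$. The decomposition below is modelled on the one in \cite{GWZ}.

\begin{lem}\label{last}
For $\ell=R^{1/2}$ we have $\|G_\ell\|_2\lesssim\log(2R)\,M_\ell^{15}R^{3/4}\|f\|_p^{p/2}$.
\end{lem}

\begin{proof}
For dyadic $\alpha\in[R^{-1/2},1]$ and $\tau\in\Theta(1/\alpha)$, put
\[
[\Xi]_\tau=\big(R\alpha\nabla P_\Xi(v_\tau),\,R\alpha^2W\big),\qquad\chi_\tau(\Xi)=\chi([\Xi]_\tau/4).
\]
Let $\widehat\tau$ be the dyadic parent of $\tau$, and set $\chi_{\widehat\tau}=0$ when $\alpha=1$. For $\theta\in\Theta(\ell)$ we have $\chi_\theta=1$ on the set \eqref{gspec}. Telescoping gives
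\[
\sum_\theta\widetilde g_\theta=\sum_\alpha\sum_{\tau\in\Theta(1/\alpha)}H_\tau,\qquad H_\tau=(\chi_\tau-\chi_{\widehat\tau})(D)\sum_{\theta\subset\tau}\widetilde g_\theta .
\]

On the spectrum of $H_\tau$ we have $|[\Xi]_\tau|\lesssim1$. By \eqref{gspec} and Taylor's formula, also $|P_\Xi(v_\tau)|\lesssim1/R$. If $\alpha<1$, then in fact $|[\Xi]_\tau|\sim1$, because $|[\Xi]_{\widehat\tau}|\sim|[\Xi]_\tau|$.

We claim that, for fixed $\alpha$, each $\Xi$ lies in $O(1/\alpha)$ of these spectra. This is trivial for $\alpha=1$. For the $\tau$ with $|\nabla P_\Xi(v_\tau)|\gtrsim1/(R\alpha)$ it follows from \eqref{count}. For the remaining $\tau$ we have $|W|\sim1/(R\alpha^2)$ and $|\zeta+2Wv_\tau|\lesssim\alpha|W|$, which confines $v_\tau$ to a strip of width $O(\alpha)$. This proves the claim, and so
\begin{equation}\label{l1}
\|G_\ell\|_2\lesssim\sum_\alpha\Big(\alpha^{-1}\sum_{\tau\in\Theta(1/\alpha)}\|H_\tau\|_2^2\Big)^{1/2}.
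\end{equation}

Fix $\tau$. Let $\Omega$ be the multiple of $(1+\|z\|')^{-20}$ with integral $1$, where
\[
\|z\|'=\frac{|t|}R+\frac{|x^{v_\tau}|}{R\alpha}+\frac{|y^{v_\tau}|}{R\alpha^2}.
\]
We may insert a cutoff to $|P_\Xi(v_\tau)|\lesssim1/R$ in the multiplier defining $H_\tau$, after which its kernel is $O(\Omega)$. There are at most $R\alpha^2$ squares $\theta\subset\tau$. By Jensen's and H\"older's inequalities,
\[
|H_\tau|\lesssim(R\alpha^2)^{1/4}\Big(\sum_{\theta\subset\tau}\rho_\theta*\Omega\Big)^{3/4}.
\]
By \eqref{frames}, $\|z\|'\lesssim M_\ell\|z\|_\theta$. Hence $\omega_\theta*\Omega\lesssim M_\ell^{20}\Omega$, and likewise $\phi*\Omega\lesssim\Omega$ for every $\theta$-kernel $\phi$.

By \eqref{square} and integration by parts, $|u_\theta(z)|\lesssim R\int|f_\theta(x',y')|\,\phi(z-(0,x',y'))\,dx'dy'$ for a $\theta$-kernel $\phi$. H\"older's inequality gives the same bound with $|u_\theta|^b$ and $|f_\theta|^b$. Put
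\[
\eta(x,y)=\Big(1+\frac{|x|^2}{(R\alpha)^2}+\frac{|y-2Q(v_\tau,x)|^2}{(R\alpha^2)^2}\Big)^{-2},\qquad w=\eta^b\Big/\int\eta^b .
\]
Since $4b\le10$, the preceding bounds give
\begin{equation}\label{l2}
\rho_\theta*\Omega\,(t,x,y)\lesssim M_\ell^{20}(1+|t|/R)^{-10}\,(|f_\theta|^b*w)\big(x-tv_\tau,\,y-tQ(v_\tau)\big).
\end{equation}

Choose a cap multiplier $m_\tau$ such that $h=m_\tau(D)f$ satisfies $f_\theta=m_\theta(D)h$ for all $\theta\subset\tau$, with cap multipliers $m_\theta$. Let $\widetilde m_\theta$ be cap multipliers equal to $1$ near the support of $m_\theta$. Multiplication by the polynomial $1/\eta$ does not enlarge spectra, so
\[
\eta f_\theta=\eta\,m_\theta(D)\big[\eta^{-1}\widetilde m_\theta(D)(\eta h)\big].
\]
The kernel bound for $m_\theta$ shows that $\eta\,m_\theta(D)\eta^{-1}$ is uniformly bounded on $L^b$. By \eqref{orth}, $\sum_\theta\|\eta f_\theta\|_b^b\lesssim\|\eta h\|_b^b$. The same holds for every translate of $\eta$, that is,
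\[
\sum_{\theta\subset\tau}|f_\theta|^b*w\lesssim|h|^b*w .
\]
Together with \eqref{l2} and Young's inequality, this yields
\[
\|H_\tau\|_2^2\lesssim(R\alpha^2)^{1/2}M_\ell^{30}R\,\|m_\tau(D)f\|_p^p .
\]
Insert this in \eqref{l1} and use \eqref{orth} once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{broad}]
Apply Lemma~\ref{inflate} with $\ell=K,K^2,K^4,\dots,M^{1/2}$, starting from $\cT_j=\{\tau_j\}$. The centers move by at most $\sum3/\ell\le6/K$ in total, and the product of these scales is at most $M$. Hence
\[
\int\prod_jg_{\tau_j}^{2/3}\le C_K^nM^{4\delta}\|G_M\|_2^2 .
\]
Next apply Lemma~\ref{highlow} with $\ell=M,KM,K^2M,\dots$, adjusting the last ratio so as to end at $R^{1/2}$. If $K$ is large, the factor in front of $\|G_{\ell'}\|_2$ is at most $K^{3\delta}$ in each step. By \eqref{round} and Lemma~\ref{last},
\[
\|G_M\|_2\lesssim\Big[\sum_{M\le\ell\le R^{1/2}}\ell^{3\delta}\big(K\ell\,\sQ(R/\ell^2)\big)^{1/2}+C_MR^{\frac14+10\delta}\Big]R^{1/2}\|f\|_p^{p/2}. \qedhere
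\]
\end{proof}

\section{Decoupling and the multilinear decomposition}\label{sec:dec}

We need the decoupling theorem for the cone in $\R^3$ \cite[Theorem 1.2]{BD}, in the following form. Identify $\R^3$ with the polynomials $P(s)=\alpha_0+\alpha_1s+\alpha_2s^2$. Let $\{s_\tau\}$ be a bounded family of real numbers with $O(1)$ members in each interval of length $1/K$. Suppose that $H_\tau$ has spectrum in
\begin{equation}\label{plank}
|P(s_\tau)|\lesssim K^{-2},\qquad|P'(s_\tau)|\lesssim K^{-1},\qquad(5E)^{-1}\le|\alpha_2|\le5 .
\end{equation}
Up to constants depending on $E$, these are the canonical planks of the cone $\alpha_1^2=4\alpha_0\alpha_2$. Since $p\le6$, the theorem gives $\|\sum H_\tau\|_p\le C_{E,\eta}K^\eta(\sum\|H_\tau\|_p^2)^{1/2}$ for every $\eta>0$. There are $O(K)$ terms and $\frac12-\frac1p<\frac14$, so
\begin{equation}\label{dec}
\Big\|\sum_\tau H_\tau\Big\|_p^p\le C_EK^{7/8}\sum_\tau\|H_\tau\|_p^p .
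\end{equation}

By Fubini's theorem, \eqref{dec} also holds on $\R^5$ when the spectra lie in the preimages of \eqref{plank} under a linear surjection. Moreover, it holds for functions with values in any space $L^b$. To see this, insert smooth projections onto the planks. Then \eqref{dec} becomes a bound for a linear operator between two $L^p$ spaces. Such an operator extends to $L^2$-valued functions by the Marcinkiewicz--Zygmund theorem, and to $L^p$-valued functions by Fubini's theorem. Since $2\le b\le p$, interpolation gives the $L^b$-valued bound, with a constant independent of the measure space.

\begin{prop}\label{BG}
If $R\ge K^2$, then
\[
\|u\|_\cX^p\lesssim\sum_S\|u_S\|_\cX^p+C_EK^{7/8}\sum_{\tau\in\Theta(K)}\|u_\tau\|_\cX^p+C_K\max\int\prod_{j=1}^3g_{\tau_j}^{2/3},
\]
where the maximum is taken over transversal triples.
\end{prop}

\begin{proof}
Regard a function $F$ as the $L^b(\one_M)$-valued function $z\mapsto F(z+\cdot)$, whose $L^p$ norm is $\|F\|_\cX$. Tile $\R^5$ by cubes $B$ of side $K^2$ with centers $z_B$, and let $w_B=(1+|z-z_B|/K^2)^{-2N}$. Write $\|F\|_B$ and $\|F\|_{w_B}$ for the vector-valued $L^p$ norms on $B$ and with the weight $w_B$.

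Fix $B$ and put $c_\tau=\|u_\tau\|_{w_B}$. Call $\tau$ \emph{significant} if $c_\tau\ge K^{-2}\max_{\tau'}c_{\tau'}$. Choose significant $\tau_1,\tau_2$ whose centers are at maximal distance $D$. Let $\{v_0+se\}$, $|e|=1$, be a line through both centers, with $v_0=v_{\tau_1}$.

\emph{Case 1: some significant $\tau_3$ is centered at distance $h\ge100/K$ from the line.}
Then $D\ge h$. Moving the three centers by at most $6/K$ changes their determinant, of absolute value $Dh$, by at most $26D/K$. So the triple is transversal.

By \eqref{repro} and \eqref{kernel}, $|u_\tau|^b*\one_M\lesssim K^{2\delta}\rho_\tau$. With \eqref{const}, this gives $c_\tau^p\le C_Kg_\tau(z)^2$ for every $z\in B$. Therefore
\[
\|u\|_B^p\le C_K\prod_jc_{\tau_j}^{p/3}\le C_K\int_B\prod_jg_{\tau_j}^{2/3}.
\]

\emph{Case 2: there is no such $\tau_3$.}
Let $\cT$ be the set of all $\tau\in\Theta(K)$ centered within $100/K$ of the line. Choose $S=(d,c)$ with $|d-e|\le(100E)^{-1}$ and $|c-v_0\cdot d^\perp|\le(100E)^{-1}$. Since $K\ge1000E$, we have $\chi(E(v\cdot d^\perp-c))=1$ on $2\tau$ for all $\tau\in\cT$. Hence
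\begin{equation}\label{three}
u=u_S+\sum_{\tau\in\cT}(1-n_d(D))u_\tau+\sum_{\tau\notin\cT}(1-m_S(D))u_\tau .
\end{equation}
On functions with our frequency support, $n_d(D)$ and $m_S(D)$ act by convolution with Schwartz functions of $(x,y)$ whose seminorms are bounded in terms of $E$. So they are bounded for $\|\cdot\|_{w_B}$ with norm at most $C_E$. The last sum in \eqref{three} has $O(K^2)$ terms, none of them significant. Its norm is thus at most $C_E\max_\tau c_\tau$.

For the middle sum, choose $\eta_B>0$ with $\eta_B^p\sim w_B$ and with spectrum in the ball of radius $K^{-2}$. Let $H_\tau$ be the product of $\eta_B$ with the vector-valued function $(1-n_d(D))u_\tau$. Let $v_0+s_\tau e$ be the point of the line nearest to $v_\tau$.

On the support of $1-n_d$ in $\cD$ we have $|We\cdot e|\ge1/(4E)$. By \eqref{square}, the linear map
\[
\Xi\mapsto\big(s\mapsto P_\Xi(v_0+se)\big)
\]
therefore sends the spectrum of $H_\tau$ into \eqref{plank}. This map is onto unless $We\cdot e=0$ on all of $L$, in which case every $H_\tau$ vanishes. Thus the vector-valued form of \eqref{dec} applies, and we conclude that
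\[
\|u\|_B^p\lesssim\|u_S\|_B^p+C_EK^{7/8}\sum_\tau c_\tau^p .
\]

Summing over $B$ and using $\sum_Bw_B\lesssim1$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{diag}]
Let $0<\epsilon<1$ and $\delta=\epsilon/100$. Suppose that $R\ge M^2$ and that $\sQ(R')\le A_0(R')^{1/2+\epsilon}$ for all smaller $R'$. Then
\[
\Big(\sum_{M\le\ell\le R^{1/2}}\ell^{\frac12+3\delta}\sQ(R/\ell^2)^{\frac12}\Big)^2\lesssim A_0R^{\frac12+\epsilon}M^{6\delta-2\epsilon}.
\]
Proposition~\ref{BG}, Lemma~\ref{rescale} and Proposition~\ref{broad} give
\[
\sQ(R)\le\big(CE^{-\epsilon}+C_EK^{-1/8}+C_K^{n+2}M^{-\epsilon}\big)A_0R^{\frac12+\epsilon}+C_MR^{\frac12+\epsilon}.
\]
Choose $E$, then $K$, then $n$ so large that each term in parentheses is at most $1/6$. The last choice is possible because $M=K^{2^n}$. Finally, take $A_0\ge2C_M$ large enough to cover all $R<M^2$. By induction, $\sQ(R)\le A_0R^{1/2+\epsilon}$ for every power $R$ of $4$.

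Since $|W|\le4$ on the spectrum of $u$, the function $|u|^b$ is bounded by a constant times its convolution in $y$ with $(1+|y|)^{-3}$. Hence $\|u\|_p\le C_M\|u\|_\cX$, and $\|u\|_p^p\le C_\epsilon R^{3/2+\epsilon}\|f\|_p^p$. This proves the theorem.
\end{proof}

From now on $L=L_\circ$, and $p,q$ again denote general exponents. We identify $w\in\R^2$ with the matrix $W$ for which $Wv\cdot v=w_1(v_1^2-v_2^2)+2w_2v_1v_2$. Then $\cD\cap L_\circ$ is the annulus $1\le|w|^2\le2$.

\begin{prop}\label{offdiag}
Let $(p,q)=(\frac72,\frac72)$ or $(\frac{13}5,\frac{13}4)$, and let $m\in C_c^\infty(\R^4)$ be supported in $\{w\ne0\}$. Then for $R\ge1$ and $\epsilon>0$,
\[
\|U(t)m(D)f\|_{L^q([-R,R]\times\R^4)}\le C_{m,\epsilon}R^{1-\frac2p+\epsilon}\|f\|_p .
\]
\end{prop}

\begin{proof}
By a finite decomposition of $m$, isotropic dilation, and \eqref{scale} with $A$ the identity, it suffices to estimate $U(t)f$ for admissible $f$. The first case is therefore Theorem~\ref{diag}.

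Let $(p,q)=(\frac{13}5,\frac{13}4)$, and let $\mathscr R(R)$ be the best constant for admissible $f$. Let $K$ be a large dyadic number. Suppose that $\tau_1,\tau_2,\tau_3\in\Theta(K)$ are at mutual distance at least $10/K$. Put $T_j=U(t)(\psi_{\tau_j}(v)\beta(W))(D)$, with $\beta$ as in the proof of Lemma~\ref{rescale}.

The normal to the cone $\sigma=\Psi$ is $(1,\Gamma(v))$. Three such vectors with distinct $v$ are linearly independent, by the complex Vandermonde determinant. We apply the trilinear restriction theorem \cite[Section~5]{BCT} (see also \cite[Section 3]{HK}). It states that
\[
\|F_1F_2F_3\|_{L^1(\R^5)}\le C_\epsilon R^{-3/2+\epsilon}\prod_j\|F_j\|_2
\]
if the spectra of the $F_j$ lie in the $1/R$-neighborhoods of three fixed compact hypersurfaces whose normals are uniformly linearly independent. With $F_j=\chi_0(t/R)T_jf_j$, and with norms taken over $[-R,R]\times\R^4$, it gives the first of the two estimates
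\[
\Big\|\prod_jT_jf_j\Big\|_1\le C_{K,\epsilon}R^\epsilon\prod_j\|f_j\|_2,\qquad
\Big\|\prod_jT_jf_j\Big\|_{7/6}\le C_{K,\epsilon}R^{\frac97+\epsilon}\prod_j\|f_j\|_{7/2}.
\]
The second follows from the first case and H\"older's inequality. Multilinear interpolation with weights $\frac6{13}$ and $\frac7{13}$ yields
\[
\Big\|\prod_j|T_jf|^{1/3}\Big\|_q\le C_{K,\epsilon}R^{\frac3{13}+\epsilon}\|f\|_p .
\]

We now argue as in \cite[Section 2]{HK}. At a given point, let $\tau_1$ maximize $|U(t)f_\tau|$. Let $\tau_2$ maximize it among the caps at distance at least $10/K$ from $\tau_1$, and let $\tau_3$ maximize it among those at distance at least $10/K$ from both. Then
\[
|U(t)f|\lesssim|U(t)f_{\tau_1}|+K^2\prod_j|U(t)f_{\tau_j}|^{1/3}.
\]
By \eqref{scale} with $A=K^{-1}\mathrm{Id}$, we have $\|U(t)f_\tau\|_q\lesssim K^{\frac4q-\frac2p}\mathscr R(R/K^2)\|f_\tau\|_p$ for $R\ge K^2$. Using \eqref{orth} and $p\le q$, we obtain
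\[
\mathscr R(R)\le CK^{\frac6{13}}\mathscr R(R/K^2)+C_{K,\epsilon}R^{\frac3{13}+\epsilon}.
\]
If $CK^{-2\epsilon}\le1/2$, induction gives $\mathscr R(R)\le C_\epsilon R^{3/13+\epsilon}$. This is the claim, since $1-2/p=3/13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal A_\lambda$ be the composition of $\mathcal A$ with the Littlewood--Paley projection to $|\xi|\sim\lambda$, $\lambda\ge1$. Low frequencies are handled by Young's inequality. By interpolation and summation over dyadic $\lambda$, it suffices to prove
\begin{equation}\label{dyadic}
\|\mathcal A_\lambda f\|_q\le C_\epsilon\lambda^{\frac2p-\frac5q+\epsilon}\|f\|_p
\end{equation}
at the four vertices. At $(0,0)$ this is trivial. At $(1,0)$ it holds because the kernel of $\mathcal A_\lambda$ is $O(\lambda^2)$.

For the other two vertices, write $\xi=(\zeta,w)$. The multiplier of $\mathcal A$ is
\[
\chi_I(t)\int e^{-it(\zeta\cdot v+Wv\cdot v)}\varphi(v)\,dv .
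\]
Where $|\zeta|\ge C|w|$, it decays rapidly together with all its derivatives. That region contributes $O(\lambda^{-10})$ to the norm from $L^p$ to $L^q$.

Where $|\zeta|\le2C|w|$, the phase has the nondegenerate critical point $v(\zeta,W)$. By stationary phase, this part of the multiplier of $\mathcal A_\lambda$ equals
\[
\lambda^{-1}e^{it\Psi(\xi)}a_\lambda(t,\xi/\lambda).
\]
Here the functions $a_\lambda(t,\cdot)$ are bounded in $C^\infty$ and supported in a fixed compact subset of $\{w\neq0\}$, uniformly in $\lambda$ and $t$. Expanding them in Fourier series reduces matters to $\lambda^{-1}U(t)m(D/\lambda)$, with $m$ as in Proposition~\ref{offdiag}, applied to translates of $f$. After rescaling, that proposition with $R=4\lambda$ gives the bound
\[
\lambda^{-1}\cdot\lambda^{-\frac5q}\cdot\lambda^{1-\frac2p+\epsilon}\cdot\lambda^{\frac4p}=\lambda^{\frac2p-\frac5q+\epsilon}.
\]
This proves \eqref{dyadic}.
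\end{proof}

\section{Necessary conditions and the remaining range}\label{sec:nec}

By \cite[Section 7]{HK}, boundedness of $\mathcal A$ from $L^p_\gamma$ to $L^q$ requires
\[
\gamma\ge\max\big\{\tfrac2p-\tfrac5q,\ \tfrac3p-\tfrac3q-1\big\},
\]
and translation invariance requires $p\le q$. So the regularity in Theorem~\ref{main} is optimal up to the endpoint, and \eqref{LS} can hold only if $\frac1q\le\min\{\frac1p,\frac12(1-\frac1p)\}$. The exponents that remain undecided lie in the triangle with vertices
\[
(\tfrac27,\tfrac27),\qquad(\tfrac5{13},\tfrac4{13}),\qquad(\tfrac13,\tfrac13).
\]

Our argument has no room at $p=7/2$, in two separate places. The overlap $\ell$ in Lemma~\ref{highlow} equals the gain from rescaling a cap of side $1/\ell$. Likewise, the factor $E^{1/2}$ in \eqref{null} equals the gain from rescaling a null strip. Moreover, for fixed $W$ the operator $U(t)$ is a nonelliptic Schr\"odinger propagator. The case $p=q=3$ is therefore closely related to the restriction conjecture for the hyperbolic paraboloid, which is known only for $p>22/7$ \cite{DW,GLX}.

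\end{document}
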